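\documentclass[final]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{A Closed Form Expression for the\\Bit Error Probability of Convolutional Codes\\with Large Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2011, Bocharova, Hug, Johannesson, and Kudryashov derived a matrix formula for the exact bit error probability of Viterbi decoding and evaluated it for up to $16$ states. For large memory, the classical bounds give only an error exponent.

In this paper, the bit error probability itself is determined as the memory grows. Consider a binary-input symmetric channel with capacity $C$, dispersion $V$, and log-likelihood ratio of bounded absolute mean. For almost every time-varying rate $R$ encoder with $2^\nu$ states, Viterbi decoding gives
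\[
P_{\rm b}=\frac14\left(1-\frac{\sinh z-z}{\cosh z-1}\right)+o(1),\quad z=\frac{2\nu(C-R)}{V}
\]
uniformly in the channel. Optimal bitwise decoding has the same limit. In particular, at capacity the bit error probability tends to $1/4$.

Moreover, for bounded $z$ we determine the smallest frame error probability and the smallest equivocation attainable by any trellis encoder with $2^\nu$ states, linear or not. Convolutional encoders attain both limits.
\end{abstract}

\section{Introduction}
In 1967, Viterbi \cite{Viterbi} showed that the error probability of random time-varying convolutional encoders decreases exponentially with the memory at all rates below capacity. His exponent, also obtained by Yudkin \cite{Yudkin}, is optimal above the cut-off rate. Forney \cite{Forney} related it to the exponent of block codes, and Merhav \cite{Merhav} refined it for typical codes at low rates. The exponent vanishes at capacity and does not give the shape of the waterfall.

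Exact bit error probabilities were found by Best et al. \cite{Best} for a $2$-state encoder and by Lentmaier et al. \cite{Lentmaier} for a $4$-state encoder. Bocharova et al. \cite{BHJK} obtained a general formula, built on the Markov chain of the metric states of the decoder. For their rate $1/2$ examples of memory $1$ to $5$, this chain has $5$, $31$, $433$, $188687$, and more than four million states. The evaluation therefore stops at memory $4$.

For block codes, the gap between exact calculations and exponents is filled by the normal approximation \cite{Strassen,PPV}. Lee, Tan, and Khisti \cite{LTK} obtained bounds of this type for streaming with a prescribed delay, but not with a prescribed number of states. The work closest to ours is that of Su et al. \cite{Su}, who found the exact error rate of random linear streaming codes of finite memory on erasure channels in the limit of large fields. They use Martinian's \emph{information debt} \cite{Martinian}, with a ceiling set by the memory.

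In this paper we obtain the counterpart of the normal approximation for binary convolutional codes on general symmetric channels. Let
\begin{equation}\label{eq:F}
\psi(z)=\frac{z}{e^z-1},\qquad F(z)=-\psi'(z)=\frac{z-1+e^{-z}}{2\cosh z-2}
\end{equation}
with $\psi(0)=1$ and $F(0)=1/2$. We show that the Viterbi decoder spends a fraction $F(z)$ of the time off the correct path, and that half of the bits are then wrong. This is the formula in the abstract. We also show that no encoder with the same number of states has asymptotically smaller frame error probability or equivocation.

The proof reduces decoding to choosing disjoint intervals on which a random walk rises, at a fixed cost per interval. That problem is known as upward truncated variation \cite{GL} and as the ground state of the random field Ising chain \cite{FLM,CGH}, and $\psi$ is the classical overflow rate of regulated Brownian motion \cite{Harrison}. The analogy between convolutional codes and spin chains is due to Sourlas \cite{Sourlas}. What is new here is the reduction of a trellis with $2^\nu$ states to this two-state problem, and its consequences for coding.

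Section~\ref{sec:problem} formulates the problem. The interval problem is solved in Section~\ref{sec:solve} and connected with the path metrics in Section~\ref{sec:metrics}. The bit error probability is derived in Section~\ref{sec:ber} and the optimality results in Section~\ref{sec:opt}. Examples follow in Section~\ref{sec:ex}.

Two limitations should be kept in mind. Our converses cover time-invariant encoders, but achievability is proved only for time-varying ones. Also, the error term is additive, so the formula describes the waterfall and not the relative size of very small error probabilities.

\section{Problem Formulation via the Information Debt}\label{sec:problem}
Fix $b<c$, let $R=b/c$, and consider the encoder
\begin{equation}\label{eq:enc}
\bs v_t=\sum_{i=0}^m\bs u_{t-i}G_i(t),\quad t=1,2,\ldots
\end{equation}
where the $G_i(t)$ are binary $b\times c$ matrices and $\bs u_t=\bs 0$ for $t\le0$. Its state $(\bs u_t,\ldots,\bs u_{t-m+1})$ takes $2^\nu$ values, $\nu=bm$. The words \emph{random encoder} and \emph{almost every encoder} refer to choosing all matrix entries by independent fair coin flips. A frame has $n$ branches. Its first $n-m$ information tuples are uniformly distributed and the last $m$ are zero. For a given encoder, the bit error probability is the expected fraction of wrong information bits.

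Let $W(y|x)$ be a binary-input memoryless output-symmetric (BMS) channel, and put
\[
q(y)=\frac{W(y|0)+W(y|1)}2,\qquad\iota(x,y)=\ln\frac{W(y|x)}{q(y)}.
\]
If $x_j$ is the $j$th transmitted symbol, let $\iota_j(x)=\iota(x_j\oplus x,y_j)$ and $L_j=\iota_j(0)-\iota_j(1)$. By symmetry, the pairs $(\iota_j(0),\iota_j(1))$ are i.i.d. and independent of the data and the encoder. We call them the \emph{noise}, and use the same noise sequence for all $n$. The capacity $C$ and dispersion $V$, in bits, are defined by
\[
\E\,\iota_j(0)=C\ln2,\qquad\mathrm{Var}\,\iota_j(0)=V\ln^22.
\]

Since $\iota_j(0)\le\ln2$ and $\Pr(\iota_j(0)<-s)\le e^{-s}$, each moment of $\iota_j(0)$ is bounded uniformly in the channel. Furthermore, $V$ is bounded away from $0$ when $C$ is bounded away from $0$ and $1$. Indeed, $C$ and $V$ are weakly continuous functions of the law of $\tanh(|L_j|/2)$ on $[0,1]$, and $V=0$ forces $C\in\{0,1\}$.

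For a $c$-tuple $\bs v$, let $I_t(\bs v)$ be the sum of $\iota_j(v_j)$ over the symbols of branch $t$. As $e^{\iota_j(0)}+e^{\iota_j(1)}=2$,
\begin{equation}\label{eq:mean}
2^{-c}\sum_{\bs v}e^{I_t(\bs v)}=1.
\end{equation}
Put $r=b\ln2$ and $\Lambda=\nu\ln2$. The \emph{information debt} is the random walk
\[
X_t=\sum_{s\le t}\big(r-I_s(\bs0)\big).
\]
Its steps have mean $-\mu$ and variance $\sigma^2$, where $\mu=c(C-R)\ln2$ and $\sigma^2=cV\ln^22$. We write
\begin{equation}\label{eq:z}
\omega=\frac{\sigma^2}{2\Lambda},\qquad z_m=\frac\mu\omega=\frac{2\nu(C-R)}V
\end{equation}
with $z_m=\pm\infty$ if $V=0$. We set $F(\infty)=0$ and $F(-\infty)=1$.

A \emph{path} $\bs u$ is the difference between a candidate information sequence and the transmitted one. Let $\bs v_t(\bs u)$ be its encoding and $w(\bs u)$ its Hamming weight. Its \emph{gain} is
\[
\Gamma(\bs u)=\sum_{t\le n}\big(I_t(\bs v_t(\bs u))-I_t(\bs0)\big).
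\]
The Viterbi decoder maximizes $\Gamma$ and makes $w(\bs u)$ bit errors. The posterior probability of $\bs u$ is $e^{\Gamma(\bs u)}/Z$, where $Z=\sum_{\bs u}e^{\Gamma(\bs u)}$.

A \emph{pattern} $\Pi$ is a family of disjoint nonempty integer intervals $(s,t]\subset(0,n]$. Let $N(\Pi)$ be their number, $A(\Pi)$ their total length, and $X(\Pi)$ the sum of the increments $X_t-X_s$. A pattern is determined by its sets of left and right endpoints. Hence, for large $m$,
\begin{equation}\label{eq:count}
\sum_\Pi e^{-N(\Pi)\sqrt\Lambda/2}\le\big(1+e^{-\sqrt\Lambda/4}\big)^{2n}\le e^{n/\Lambda^2}.
\end{equation}

A path makes a \emph{detour} on $(s,t]$ if it leaves the zero state on branch $s+1$ and first returns at time $t$. Its detours form its pattern $\Pi(\bs u)$. The last $m$ tuples of each detour are zero, so at most $e^{rA(\Pi)-\Lambda N(\Pi)}$ paths have pattern $\Pi$. On every branch of a detour, the vector $(\bs u_t,\ldots,\bs u_{t-m})$ is nonzero. For a random encoder the corresponding outputs are therefore independent and uniform, and \eqref{eq:mean} gives
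\begin{equation}\label{eq:first}
\E\big[e^{\Gamma(\bs u)}\mid\text{noise}\big]=e^{X(\Pi)-rA(\Pi)},\quad\Pi=\Pi(\bs u).
\end{equation}
This suggests that the best detour on $(s,t]$ gains about $X_t-X_s-\Lambda$, and leads us to study
\begin{equation}\label{eq:D}
D_n(\lambda,B)=\max_\Pi\big[X(\Pi)+\lambda A(\Pi)-BN(\Pi)\big].
\end{equation}

From now on the channel may depend on $m$. The \emph{waterfall regime} means that $m\to\infty$ and $z_m\to z\in\mathbb R$. Then $C\to R$, $\sigma^2$ is bounded away from $0$ and $\infty$, and $\omega$ has order $1/\Lambda$. The symbol $o(1)$ denotes a deterministic quantity tending to $0$ as $m\to\infty$. Statements about large $n$ are made for each fixed large $m$.

We use the invariance principle \cite{Billingsley} in the following form. Suppose that independent centered summands have uniformly bounded fourth moments, and that the variance of the sum of the first $\lfloor s\Lambda^2\rfloor$ of them, divided by $\Lambda^2$, tends to a constant times $s$. Then the interpolated partial sums, divided by $\Lambda$, converge weakly to a Brownian motion on compact intervals.

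\section{Solving the Recurrent Equation for the Debt}\label{sec:solve}
Let $\xi_t=X_t-X_{t-1}+\lambda$, abbreviate \eqref{eq:D} to $D_n$, and put
\[
Q_t=\max_{0\le s\le t}\big(D_s+\xi_{s+1}+\cdots+\xi_t\big)-D_t.
\]
An optimal pattern either has an interval ending at $t$ or does not. Thus $D_0=Q_0=0$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
D_t&=D_{t-1}+(Q_{t-1}+\xi_t-B)_+\\
Q_t&=\min\{B,(Q_{t-1}+\xi_t)_+\}.
\end{aligned}
\end{equation}
So $D_n$ is the total overflow of a buffer of size $B$.

\begin{lemma}\label{lem:queue}
Let $\sigma^2$ be bounded away from $0$, $B\to\infty$, and $\zeta_m=2B(\mu-\lambda)/\sigma^2\to\zeta\in\mathbb R$. Then, uniformly in $n$,
\[
\E D_n=\frac{n\sigma^2}{2B}\big(\psi(\zeta)+o(1)\big)+O(B).
\]
If $n=O(B^2)$, then $\E D_n^2=O(B^2)$. For each $m$, $D_n/n$ converges almost surely to $\lim_n\E D_n/n$.
\end{lemma}

\begin{IEEEproof}
Choose $f$ with $f(0)=f'(0)=0$ and $f''-\zeta_mf'=1$ on $[0,1]$. Extend it to $\mathbb R$ with uniformly bounded second and third derivatives. Then $f'(1)=1/\psi(\zeta_m)$.

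Write $Y_t=Q_{t-1}+\xi_t$, $a_t=(Y_t-B)_+$, and $a_t'=(-Y_t)_+$. Taylor expansions at $Q_{t-1}/B$ and at $Q_t/B$ give
\begin{align*}
\E\big[f(Y_t/B)-f(Q_{t-1}/B)\big]&=\frac{\sigma^2}{2B^2}+O(B^{-3})\\
f(Y_t/B)-f(Q_t/B)&=\frac{f'(1)a_t}B+O\Big(\frac{a_t^2+a_t'^2}{B^2}\Big).
\end{align*}
Since $a_t,a_t'\le|\xi_t|$, we have $a_t^2+a_t'^2\le\sqrt B(a_t+a_t')+\xi_t^4/B$. Moreover, $\sum a_t=D_n$ and $\sum a_t'=D_n+Q_n-\sum\xi_t$, where $\E\xi_t=O(1/B)$. Summing over $t$ yields
\[
\big(f'(1)+O(B^{-1/2})\big)\E D_n=\frac{n\sigma^2}{2B}+O(nB^{-3/2}+B)
\]
which is the first assertion. Expanding only to first order at $Q_{t-1}/B$, without taking expectations, gives
\[
D_n=O\Big(B+\Big|\sum f'(Q_{t-1}/B)\xi_t\Big|+\frac1B\sum\xi_t^2\Big).
\]
The first sum is a martingale with increments of bounded variance, plus $O(n/B)$. This proves the second assertion. Finally, $D_n$ is superadditive, so Kingman's ergodic theorem applies.
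\end{IEEEproof}

Put $B_0=\Lambda-\sqrt\Lambda$. Given $\delta_m\to0$, call a pattern \emph{almost optimal} if
\begin{equation}\label{eq:almost}
X(\Pi)-B_0N(\Pi)\ge n\omega\big(\psi(z)-\delta_m\big).
\end{equation}

\begin{lemma}\label{lem:pattern}
In the waterfall regime, almost surely for all large $n$, every almost optimal pattern satisfies
\[
\frac{A(\Pi)}n=F(z)+o(1),\quad\frac{N(\Pi)}n=\frac\omega\Lambda\Big(\frac{z^2}{2\cosh z-2}+o(1)\Big)
\]
where the last fraction is $1$ at $z=0$. Any two such patterns have at least $n(F(z)-o(1))$ branches in common.
\end{lemma}

\begin{IEEEproof}
Let $\Phi(\theta,\kappa)=\psi(\kappa(z-\theta))/\kappa$. For fixed $\theta$ and $\kappa>0$, Lemma~\ref{lem:queue} gives, for large $n$,
\[
X(\Pi)+\theta\omega A(\Pi)-\kappa B_0N(\Pi)\le n\omega\big(\Phi(\theta,\kappa)+o(1)\big).
\]
Subtracting \eqref{eq:almost}, we get
\[
\theta\frac{A(\Pi)}n-(\kappa-1)\frac{B_0N(\Pi)}{n\omega}\le\Phi(\theta,\kappa)-\Phi(0,1)+o(1).
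\]
Take $(\theta,\kappa)=(\pm h,1)$ and $(0,1\pm h)$, and let $h\to0$ after $m\to\infty$. The two formulas follow, since at $(0,1)$ we have $\partial_\theta\Phi=F(z)$ and $\partial_\kappa\Phi=-z^2/(2\cosh z-2)$.

Given $\Pi$ and $\Pi'$, let $\Pi_\cup$ and $\Pi_\cap$ consist of the maximal intervals in the union and the intersection of the sets they cover. Then $X(\Pi_\cup)+X(\Pi_\cap)=X(\Pi)+X(\Pi')$. The number of maximal intervals of a set is its size minus the number of its pairs of consecutive elements, so $N(\Pi_\cup)+N(\Pi_\cap)\le N(\Pi)+N(\Pi')$. The left side of \eqref{eq:almost} for $\Pi_\cup$ is at most $D_n(0,B_0)=n\omega(\psi(z)+o(1))$. Hence $\Pi_\cap$ is almost optimal for another sequence $\delta_m'\to0$, and the first formula applies to it.
\end{IEEEproof}

\section{Computing the Gains of the Paths}\label{sec:metrics}
We begin with an upper bound that also controls the number of bit errors. Let $\eta=\Lambda^{-3/4}$ and, with $\Pi=\Pi(\bs u)$,
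\[
\Delta(\bs u)=X(\Pi)-B_0N(\Pi)-\eta\,\big|w(\bs u)-bA(\Pi)/2\big|.
\]

\begin{lemma}\label{lem:upper}
For large $m$ and every BMS channel, a random encoder satisfies
\begin{equation}\label{eq:upperE}
\E\sum_{\bs u}e^{\Gamma(\bs u)-\Delta(\bs u)}\le2\exp(bn\Lambda^{-3/2}).
\end{equation}
Consequently, almost surely for all large $n$,
\begin{equation}\label{eq:upper}
\sum_{\bs u}e^{\Gamma(\bs u)-\Delta(\bs u)}\le\exp(n\Lambda^{-5/4}).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix $\Pi$ and write $A=A(\Pi)$, $N=N(\Pi)$. The paths with this pattern vanish outside a fixed set of $k=bA-\nu N$ bit positions. Summing over all values of these bits gives
\begin{align*}
\sum_{\Pi(\bs u)=\Pi}e^{\eta|w(\bs u)-bA/2|}&\le2\big(2\cosh(\eta/2)\big)^ke^{\eta\nu N/2}\\
&\le2e^{rA-\Lambda N}e^{\eta^2bn/8+\eta\nu N/2}.
\end{align*}
For large $m$ we have $\eta\nu\le\sqrt\Lambda$. By \eqref{eq:first}, the pattern then contributes at most $2e^{\eta^2bn/8}e^{-N\sqrt\Lambda/2}$ to \eqref{eq:upperE}. Now apply \eqref{eq:count}. Markov's inequality and the Borel--Cantelli lemma give \eqref{eq:upper}.
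\end{IEEEproof}

Next we show that a single detour attains the predicted gain. We use the second moment method with a corridor, as is customary for branching random walks.

\begin{lemma}\label{lem:detour}
In the waterfall regime, let $\E|L_j|\le K$ and $\ell/\Lambda^2\to\tau\in(0,\infty)$. For every $\varepsilon>0$, with probability tending to $1$, a random encoder has a detour on $(0,\ell]$ with gain at least $X_\ell-(1+\varepsilon)\Lambda$.
\end{lemma}

\begin{IEEEproof}
Fix $0<\gamma<1/4$ and let $k=\lceil\gamma\Lambda/r\rceil$. Call the branches in $(k,\ell-k]$ \emph{inner} and the others \emph{outer}. Put $J_t=I_t$ on inner branches and $J_t=0$ on outer ones. For an output sequence $\bs v$, let
\[
S_t=\sum_{s\le t}\big(r-J_s(\bs v_s)\big).
\]
Let $h$ be the increasing function that interpolates linearly between
\[
h(0)=0,\ \ h(k)=rk,\ \ h(\ell-k)=\Lambda,\ \ h(\ell)=\Lambda+rk.
\]
Let $\mathcal E$ be the set of $\bs v$ with $|S_t-h(t)|\le\gamma\Lambda/4$ for all $t\le\ell$. It depends only on the inner outputs. By \eqref{eq:mean}, the weights $2^{-c}e^{J_t(\bs v_t)}$ define, given the noise, a product probability measure on output sequences. Let $\rho$ be the measure of $\mathcal E$.

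\emph{Step 1: $1/\rho$ is bounded in probability.} Under the product measure, an inner symbol contributes $\iota_j(x)$ with probability $e^{\iota_j(x)}/2$. The conditional means of these contributions are bounded i.i.d. functions of the noise, with expectation $C\ln2$. The conditional fourth moments are uniformly bounded. The conditional variances are
\[
L_j^2e^{L_j}/(1+e^{L_j})^2.
\]
Their expectation is bounded away from $0$. Indeed, $C\to R>0$ gives $\Pr(|L_j|>\delta)\ge\delta$ for some fixed $\delta>0$, while $\Pr(|L_j|>2K/\delta)\le\delta/2$.

Pass to a subsequence on which this expectation converges. On the inner branches, split $(S_t-h(t))/\Lambda$ into its conditional mean and a centered part, and measure time in units of $\Lambda^2$. By the law of large numbers and the invariance principle, the conditional law of the centered part converges in probability to that of a nondegenerate Brownian motion. The conditional mean starts at $0$ and is tight as a random continuous function, by the invariance principle and $\mu=O(1/\Lambda)$. Wiener measure gives positive mass to every open ball around a continuous function starting at $0$. Covering a compact set of such functions by finitely many balls of radius $\gamma/8$ proves the claim.

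\emph{Step 2: the second moment.} Let $\mathcal U$ be the set of detours on $(0,\ell]$. It contains all choices of $\bs u_1,\ldots,\bs u_{\ell-m}$ with nonzero first and last tuples and no run of $m$ zero tuples. Hence, for large $m$,
\[
|\mathcal U|\ge(1/4-\ell2^{-\nu})e^{r\ell-\Lambda}\ge e^{r\ell-\Lambda}/5.
\]
Condition on the noise and define
\[
\phi(\bs u)=1_{\mathcal E}(\bs v(\bs u))\,e^{\sum_tJ_t(\bs v_t(\bs u))},\qquad\Theta=\sum_{\bs u\in\mathcal U}\phi(\bs u).
\]
Then $\E\Theta=|\mathcal U|\rho$.

For $\bs u,\bs u'\in\mathcal U$, let $\Pi$ be the pattern of $\bs u+\bs u'$, with $N$ intervals of total length $A$. On a branch covered by $\Pi$, the two paths feed distinct nonzero vectors into \eqref{eq:enc}, so their outputs are independent and uniform. On the $N+1$ possibly empty gaps of $\Pi$, the outputs coincide. If $\Pi$ covers all inner branches, then $\phi(\bs u)$ and $\phi(\bs u')$ are independent.

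Otherwise, use $\sum J=r(t-s)-(S_t-S_s)$ on each gap $(s,t]$ to bound one of the two equal factors there. By \eqref{eq:mean}, the remaining exponential factors have expectation $1$. At most $|\mathcal U|e^{rA-\Lambda N}$ pairs have pattern $\Pi$. They therefore contribute at most $|\mathcal U|e^{r\ell-\Lambda}e^{-\Xi}$ to the variance, where
\[
\Xi=(N-1)\Lambda+\min_{\bs v\in\mathcal E}\sum_{\text{gaps }(s,t]}(S_t-S_s).
\]
There are three cases.
\begin{itemize}
\item If $N=0$, then $\Xi\ge rk-\gamma\Lambda/4\ge3\gamma\Lambda/4$.
\item If $N=1$, one of the two gaps contains an inner branch, so $h$ rises by at least $rk$ on it. Since $S_0=0$, only three endpoints deviate from $h$, and $\Xi\ge\gamma\Lambda/4$.
\item If $N\ge2$, then $\Xi\ge(N-1)\Lambda-(N+1)\gamma\Lambda/2$.
\end{itemize}
In every case $\Xi\ge(N+1)\gamma\Lambda/8$. There are at most $\ell^{2N}$ patterns with $N$ intervals, so $\mathrm{Var}\,\Theta\le10|\mathcal U|^2e^{-\gamma\Lambda/8}$ for large $m$. Chebyshev's inequality and Step~1 give $\Pr(\Theta=0)\to0$.

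\emph{Step 3: the gain.} If $\Theta>0$, some detour has $S_\ell\le\Lambda+2\gamma\Lambda$. On the outer branches we use $\iota_j(x)\ge-|L_j|$, and obtain
\[
\Gamma\ge X_\ell-\Lambda-2\gamma\Lambda-\sum_{\text{outer }j}|L_j|.
\]
The last sum has expectation at most $2ckK=O(\gamma\Lambda)$. Apply Markov's inequality and let $\gamma\to0$.
\end{IEEEproof}

\begin{lemma}\label{lem:max}
In the waterfall regime with $\E|L_j|\le K$, a random encoder satisfies almost surely
\[
\liminf_{n\to\infty}\frac1n\max_{\bs u}\Gamma(\bs u)\ge\omega\big(\psi(z)-o(1)\big).
\]
\end{lemma}

\begin{IEEEproof}
Fix $T$, let $n_0=\lfloor T\Lambda^2\rfloor$, and put $D=D_{n_0}(0,\Lambda)$. Let $M\ge0$ be the largest gain of a path in a frame of $n_0$ branches.

Fix $\varepsilon>0$. By tightness in the invariance principle, there is $\delta_0>0$ such that, with probability at least $1-\varepsilon$, the debt varies by less than $\Lambda$ over any $\delta_0\Lambda^2$ consecutive branches. Each interval of an optimal pattern has increment at least $\Lambda$. On this event there are thus at most $T/\delta_0$ intervals, each longer than $\delta_0\Lambda^2$.

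Choose a grid of spacing $\lfloor\delta\Lambda^2\rfloor$, with $\delta<\delta_0/2$ so small that, with probability at least $1-\varepsilon$, the debt varies by at most $\varepsilon\delta_0\Lambda/T$ in every cell. Round all endpoints down to the grid. The intervals remain disjoint and nonempty, and $X(\Pi)$ changes by at most $2\varepsilon\Lambda$. There are boundedly many intervals with endpoints on the grid. Lemma~\ref{lem:detour}, with tolerance $\varepsilon\delta_0/T$, therefore applies to all of them simultaneously. Joining the resulting detours gives $M\ge D-3\varepsilon\Lambda$ with probability at least $1-3\varepsilon$, for large $m$.

Thus $(D-M)_+/\Lambda\to0$ in probability. Since $\E D^2=O(\Lambda^2)$, it also tends to $0$ in mean, and Lemma~\ref{lem:queue} gives
\[
\E M/n_0\ge\omega\big(\psi(z)-o(1)-O(1/T)\big).
\]
Cut a long frame into blocks of $n_0$ branches and join the best paths of the blocks. Their gains are i.i.d. copies of $M$. Apply the law of large numbers, and let $T\to\infty$ after $m\to\infty$.
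\end{IEEEproof}

Our last bound holds for a much wider class of encoders. A \emph{trellis encoder with $2^\nu$ states} starts in a fixed state. At each time it maps its state and an information $b$-tuple to a code $c$-tuple and a new state, by arbitrary time-dependent maps. After the last information tuple it may send a tail of any length that depends only on its state. The debt is defined as before, and its law does not depend on the encoder. The proof is a change of measure in the manner of Verd\'u and Han \cite{VH}, applied on several intervals at once.

\begin{lemma}\label{lem:converse}
Let $\bs U$ be the uniform information sequence of a trellis encoder with $2^\nu$ states, and $\bs Y$ the received sequence. For every conditional distribution $g(\bs u|\bs y)$ and every fixed pattern $\Pi$ of information-carrying branches,
\[
\E\big[g(\bs U|\bs Y)\,e^{X(\Pi)-\Lambda N(\Pi)}\big]\le1.
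\]
\end{lemma}

\begin{IEEEproof}
Let $A'$ be the number of information-carrying branches outside $\Pi$. On each covered branch, the factor $e^{X_t-X_{t-1}}$ cancels the probability $2^{-b}$ of the information tuple and replaces $W$ by $q$. The expectation is therefore at most
\[
2^{-bA'-\nu N(\Pi)}\sum_{\bs u}\int g(\bs u|\bs y)\,d\Omega_{\bs u}(\bs y).
\]
Here $\Omega_{\bs u}$ is the probability measure that uses $q$ on the covered branches and the channel law given $\bs u$ elsewhere. It depends on $\bs u$ only through the information tuples outside $\Pi$ and the states at the right endpoints of $\Pi$. These data take at most $2^{bA'+\nu N(\Pi)}$ values. The sequences $\bs u$ sharing one value contribute at most $1$ to the sum.
\end{IEEEproof}

Take $g$ to be the posterior distribution, so that $g(\bs U|\bs Y)=1/Z$, and sum over the patterns using \eqref{eq:count}. If $n'$ branches carry information, then for every trellis encoder
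\begin{equation}\label{eq:Z}
\E\exp\big(D_{n'}(0,\Lambda+\sqrt\Lambda)-\ln Z\big)\le e^{n'/\Lambda^2}.
\end{equation}

\section{The Closed Form Expression}\label{sec:ber}
We can now treat both the Viterbi decoder and the optimal bitwise (BCJR) decoder.

\begin{theorem}\label{thm:ber}
Fix $b<c$ and $K<\infty$. There is a sequence $\varepsilon_m\to0$ with the following property. For every BMS channel and almost every encoder \eqref{eq:enc} of memory $m$, every limit point $P_{\rm b}$, as $n\to\infty$, of the bit error probability under BCJR decoding satisfies
\begin{equation}\label{eq:main}
\left|P_{\rm b}-\frac12F\!\left(\frac{2\nu(C-R)}V\right)\right|\le\varepsilon_m.
\end{equation}
If $\E|L_j|\le K$, the same holds under Viterbi decoding with any tie-breaking rule.
\end{theorem}

\begin{IEEEproof}
It suffices to treat sequences of channels along which $z_m\to z\in[-\infty,\infty]$. By Fubini's theorem, the almost sure statements above hold, for almost every encoder, almost surely in the noise. Bounded convergence then turns bounds on fractions of errors into bounds on error probabilities.

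\emph{Viterbi decoding, $z$ finite.} Call a path \emph{typical} if $\Delta(\bs u)\ge n\omega(\psi(z)-\delta_m)$, where $\delta_m\to0$ sufficiently slowly. The pattern of a typical path is almost optimal. Moreover,
\[
\eta\,|w(\bs u)-bA(\Pi(\bs u))/2|\le D_n(0,B_0)=O(n/\Lambda).
\]
Since $\eta\Lambda\to\infty$, Lemma~\ref{lem:pattern} shows that every typical path has
\begin{equation}\label{eq:w}
w(\bs u)/(bn)=F(z)/2+o(1).
\end{equation}
By \eqref{eq:upper}, $\Delta(\bs u)\ge\Gamma(\bs u)-n\Lambda^{-5/4}$, and $\Lambda^{-5/4}=o(\omega)$. By Lemma~\ref{lem:max}, every path of maximal gain is therefore typical for large $n$. This proves \eqref{eq:main}.

\emph{BCJR decoding, $z$ finite.} Markov's inequality applied to \eqref{eq:Z}, the Borel--Cantelli lemma, and Lemma~\ref{lem:queue} give $\ln Z\ge n\omega(\psi(z)-o(1))$ almost surely for large $n$. By \eqref{eq:upper}, the posterior probability of the paths that are not typical is at most
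\[
Z^{-1}\exp\big(n\omega(\psi(z)-\delta_m)+n\Lambda^{-5/4}\big).
\]
This tends to $0$ as $n\to\infty$, provided that $\delta_m\to0$ slowly enough.

Fix the encoder and an information bit. Let $\pi$ be the posterior probability of its transmitted value, and $\alpha$ the posterior probability that its branch lies in no detour. Then $\pi\ge\alpha$. Let $\langle\cdot\rangle$ denote the average over bit positions, data, and noise, and abbreviate $F=F(z)$. Apply \eqref{eq:w} and Lemma~\ref{lem:pattern} to one and to two independent samples from the posterior. For large $n$, up to $o(1)$,
\[
\langle1-\pi\rangle=F/2,\qquad\langle1-\alpha\rangle=\langle(1-\alpha)^2\rangle=F.
\]
In particular, $\langle\alpha(1-\alpha)\rangle=o(1)$.

The bias $d=|2\pi-1|$ is a function of the received sequence. Given that sequence, $\pi=(1\pm d)/2$ with probability $(1\pm d)/2$. Hence the BCJR error probability is $\langle1-d\rangle/2$, and $\langle1-\pi\rangle=\langle1-d^2\rangle/2$. Thus $\langle d^2\rangle=1-F+o(1)$. Next,
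\[
\alpha(1-d^2)=4\alpha\pi(1-\pi)\le4\alpha(1-\alpha)
\]
gives $\langle\alpha d^2\rangle=1-F+o(1)$, and so $\langle(1-\alpha)d^2\rangle=o(1)$. By the Cauchy--Schwarz inequality, $\langle(1-\alpha)d\rangle=o(1)$. Therefore
\[
\langle d^2\rangle\le\langle d\rangle\le\langle\alpha\rangle+o(1)
\]
and $\langle d\rangle=1-F+o(1)$, as required.

\emph{BCJR decoding, $z$ infinite.} If $z=+\infty$, then $m(C-R)\to\infty$. For fixed $s>0$, erase outputs independently so that the capacity becomes $R+s/m$. This cannot decrease the error probability. The new parameters $z_m$ are bounded and are at least a positive constant times $s$. Apply the finite case and let $s\to\infty$.

If $z=-\infty$, reveal channel inputs independently so that the capacity becomes $R-s/m$. The same argument gives the lower bound $1/2-o(1)$. The upper bound $1/2$ always holds.

\emph{Viterbi decoding, $z$ infinite.} Let $z=-\infty$. Both the Viterbi decisions and their complements have error probability at least that of the BCJR decoder. Hence $P_{\rm b}=1/2+o(1)$.

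Let $z=+\infty$. The bound $\E|L_j|\le K$ keeps $C$ away from $1$, so $\sigma^2$ is bounded away from $0$. A path of maximal gain has $\Gamma\ge0$. By \eqref{eq:upper} and Lemma~\ref{lem:queue} with $\lambda=\mu$, its pattern satisfies, for large $n$,
\[
\mu A(\Pi)\le D_n(\mu,B_0)+n\Lambda^{-5/4}=n\omega(1+o(1)).
\]
Hence $w/(bn)\le A(\Pi)/n\le(1+o(1))/z_m\to0$.
\end{IEEEproof}

\textit{Remark.} In the waterfall regime the Viterbi path is typical, so Lemma~\ref{lem:pattern} also counts its error events. Their mean length, in channel uses, is asymptotic to
\[
\frac{2\nu^2}V\cdot\frac{z-1+e^{-z}}{z^2}.
\]

\section{Comparison with Arbitrary Trellis Encoders}\label{sec:opt}
The same parameter $z$ governs the best performance possible with a given number of states. In this section $n$ counts the information tuples, so a frame of \eqref{eq:enc} has $n+m$ branches.

\begin{theorem}\label{thm:opt}
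Consider any sequence of BMS channels in the waterfall regime.
\begin{enumerate}
\item Let $cnV/\nu^2\to\tau\in(0,\infty)$. The infimum of the frame error probability, over all trellis encoders with $2^\nu$ states and all decoders, converges to
\begin{equation}\label{eq:frame}
\Pr\Big(\max_{0\le s\le t\le\tau}\big[\beta_t-\beta_s-\tfrac z2(t-s)\big]>1\Big)
\end{equation}
where $\beta$ is a standard Brownian motion. The average frame error probability of the random encoder \eqref{eq:enc} under Viterbi decoding has the same limit.
\item Every trellis encoder with $2^\nu$ states has, in bits,
\begin{equation}\label{eq:equiv}
\liminf_{n\to\infty}\frac{H(\bs U|\bs Y)}{cn}\ge\frac V{2\nu}\Big(\frac z{e^z-1}-o(1)\Big)
\end{equation}
where $o(1)$ does not depend on the encoder. Averaged over the random encoder \eqref{eq:enc}, the corresponding $\limsup$ is at most $(V/2\nu)(\psi(z)+o(1))$.
\end{enumerate}
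\end{theorem}

\begin{IEEEproof}
Let $X^*_n=\max_{0\le s\le t\le n}(X_t-X_s)$. Apply Lemma~\ref{lem:converse} to each single interval, with $g$ the decoding rule. Every encoder and decoder then satisfy
\[
\Pr(\text{correct})\le\Pr(X^*_n\le\Lambda+\sqrt\Lambda)+n^2e^{-\sqrt\Lambda}.
\]
Conversely, a Viterbi error requires a detour of nonnegative gain. Given the noise, by \eqref{eq:first}, such a detour exists on $(s,t]$ with probability at most $e^{X_t-X_s-\Lambda}$. Hence the random encoder satisfies
\[
\Pr(\text{error})\le\Pr(X^*_{n+m}>\Lambda-\sqrt\Lambda)+(n+m)^2e^{-\sqrt\Lambda}.
\]
By the invariance principle, $X^*_n/\Lambda$ and $X^*_{n+m}/\Lambda$ converge in law to the maximum in \eqref{eq:frame}. This maximum has no atom at $1$. For $z=0$ it has the law of $\max_{t\le\tau}|\beta_t|$, by L\'evy's theorem, and adding a drift is an absolutely continuous change of measure. This proves part 1.

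In nats, $H(\bs U|\bs Y)=\E\ln Z$. Jensen's inequality applied to \eqref{eq:Z} gives, for every encoder,
\[
\E\ln Z\ge\E D_n(0,\Lambda+\sqrt\Lambda)-n/\Lambda^2.
\]
For the random encoder, $\Delta(\bs u)\le D_{n+m}(0,B_0)$, and Jensen's inequality applied to \eqref{eq:upperE} gives
\[
\E\ln Z\le\E D_{n+m}(0,B_0)+b(n+m)\Lambda^{-3/2}+\ln2.
\]
Part 2 follows from Lemma~\ref{lem:queue}, since $\omega/(c\ln2)=V/(2\nu)$.
\end{IEEEproof}

\section{Some Examples}\label{sec:ex}
\begin{example}
Let $b=1$ and $c=2$, and consider the binary symmetric channel with crossover probability $p$. The capacity equals the rate at $p_0\approx0.1100$, where $V\approx0.891$. For $p-p_0=O(1/m)$ we obtain $z\approx6.77\,m(p_0-p)$, and \eqref{eq:main} gives the following limits.
\begin{center}
\begin{tabular}{c|ccccc}
$z$&$-2$&$0$&$2$&$5$&$10$\\\hline
$P_{\rm b}$&$0.397$&$0.25$&$0.103$&$0.0137$&$2.0\cdot10^{-4}$
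\end{tabular}
\end{center}
The waterfall has width of order $1/m$. At $p=p_0$, the formula of \cite{Best} for the $2$-state encoder gives $P_{\rm b}\approx0.071$, well below the large-memory value $1/4$.
\end{example}

\begin{example}
Consider the binary-input additive white Gaussian noise channel at bounded signal-to-noise ratio, either unquantized or with any symmetric quantizer. The mean $\E L_j$ is a relative entropy and does not increase under quantization. Also, $\E|L_j|\le\E L_j+2$, since $\Pr(L_j<-s)\le e^{-s}$. Theorem~\ref{thm:ber} therefore covers all these channels uniformly. The quantizers compared in \cite{BHJK} were designed using the cut-off rate. In the large-memory limit, a quantizer affects the waterfall only through $C$ and $V$.
\end{example}

\begin{example}
Let $C=R$. By \eqref{eq:equiv}, the smallest equivocation attainable with $2^\nu$ states is asymptotic to $V/(2\nu)$ bits per channel use. By \eqref{eq:frame} and the classical formula for $\max_{t\le\tau}|\beta_t|$, the largest probability of decoding a frame of $\tau\nu^2/V$ symbols correctly tends to
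\[
\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2\tau/8}.
\]
\end{example}

\begin{example}
For large $z$, we have $F(z)/2\sim(z-1)e^{-z}/2$. Above the cut-off rate, the exponential behavior in \cite{Viterbi,Yudkin} is $2^{-\varrho\nu}$, where $E_0(\varrho)=\varrho R$ and $E_0$ is Gallager's function. Near capacity, $E_0(\varrho)=\varrho C-\varrho^2V(\ln2)/2+O(\varrho^3)$, so $\varrho\nu\ln2\sim z$. The tail of the waterfall thus agrees with the classical exponent.
\end{example}

\section{Conclusion}
For large memory, the bit error probability of almost every time-varying convolutional encoder is an elementary function of the single parameter $2\nu(C-R)/V$. It is the same for Viterbi and BCJR decoding. The random walk behind this formula also determines, in the waterfall regime, the best frame error probability and equivocation of all trellis encoders with $2^\nu$ states.

It remains open whether almost all time-invariant encoders with fixed $b$ and $c$ obey the same law. Lemmas~\ref{lem:queue}, \ref{lem:pattern}, and \ref{lem:converse} apply to them unchanged. What is missing are counterparts of Lemmas~\ref{lem:upper}--\ref{lem:max}, which use the independence of the matrices $G_i(t)$ at different times.

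\end{document}
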